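\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

\title{Observability of the wave equation with rough coefficients:\\ a direct proof by dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ervedoza, Imba, Mercado and Osses recently proved boundary observability for wave equations whose principal coefficient $A\in L^\infty$ satisfies $x\cdot\nabla A\leq\beta A$ in the sense of distributions, with $\beta<2$. Their proof approximates $A$ by smooth coefficients and establishes the strong convergence of the solutions and of their normal derivatives. We give a short proof in which $A$ stays fixed. The multiplier $x\cdot\nabla u$ is replaced by the one-sided difference $u(x)-u(x/s)$, and the convexity of the energy takes the place of the integration by parts. We obtain the same time and the same constant, with no assumption on $A$ at the origin. Distributed observability follows as well, without a compactness-uniqueness argument.
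\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $\Omega\subset\R^d$, $d\geq1$, be a non-empty bounded open set of class $\mathscr C^2$, with outer unit normal $\nu$. We are interested in the real-valued solutions of
\begin{equation}\label{wave}
\left\{\begin{array}{ll}
\partial_{tt}y-\dv(A\nabla y)=0&\text{in }\R\times\Omega,\\
y=0&\text{on }\R\times\partial\Omega,\\
(y,\partial_ty)|_{t=0}=(y_0,y_1)&\text{in }\Omega,
\end{array}\right.
\end{equation}
for the following class of coefficients.

\begin{Assumption}\label{ass}
The matrix $A$ is defined, measurable and symmetric on an open set $\Omega_0\supset\overline\Omega$. For some $\alpha>0$ and $\beta\in[0,2)$, it satisfies $\alpha^{-1}I\leq A\leq\alpha I$ a.e.\ and
\begin{equation}\label{mult}
x\cdot\nabla(A\xi\cdot\xi)\leq\beta\,A\xi\cdot\xi\quad\text{in }\mathscr D'(\Omega_0),\qquad\text{for all }\xi\in\R^d.
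\end{equation}
\end{Assumption}

The operator $L=-\dv(A\nabla\,\cdot)$, with domain $D(L)=\{u\in H^1_0(\Omega):Lu\in L^2(\Omega)\}$, is self-adjoint and positive, with compact inverse. Hence each $(y_0,y_1)\in H^1_0(\Omega)\times L^2(\Omega)$ gives a unique \emph{finite energy solution} $y\in\mathscr C^0(\R;H^1_0(\Omega))\cap\mathscr C^1(\R;L^2(\Omega))$, and
\[
E(y)=\int_\Omega\big(A\nabla y\cdot\nabla y+|\partial_ty|^2\big)\ud x
\]
does not depend on time. Observability asks for a bound on $E(y)$ by measurements made on, or near, a part of the boundary. Throughout, we write
\[
\Gamma_0=\{x\in\partial\Omega:x\cdot\nu>0\},\qquad R=\sup_{x\in\Omega}|x|,\qquad\kappa=1-\frac\beta2\in(0,1].
\]

For regular coefficients, such bounds come from the multiplier method of Ho \cite{Ho}, Lions \cite{Lions} and Komornik \cite{Kom}, or from the microlocal analysis of Bardos, Lebeau and Rauch \cite{BLR}. A single star-shaped interface is treated in \cite[Chapter 6]{Lions}. Dehman and Ervedoza \cite{DE} considered a continuous density satisfying a multiplier condition in the sense of distributions. Principal coefficients in $L^\infty$, which allow interfaces to meet each other and the boundary, were reached by Ervedoza, Imba, Mercado and Osses \cite{EIMO}. We give a simpler proof of their main result, \cite[Theorem 1.2]{EIMO}, in the following form.

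\begin{theorem}\label{main}
Let Assumption \ref{ass} hold, and let $A\in W^{1,\infty}(\mathcal V)$ for an open set $\mathcal V$ with $\overline{\Gamma_0}\subset\mathcal V\subset\Omega_0$. If
\begin{equation}\label{time}
T>\frac{4\sqrt\alpha\,R}{2-\beta},
\end{equation}
then every finite energy solution of \eqref{wave} satisfies
\begin{equation}\label{obs}
E(y)\leq\frac{\alpha}{\kappa T-2\sqrt\alpha\,R}\int_0^T\!\!\int_{\Gamma_0}|\partial_\nu y|^2\,(x\cdot\nu)\ud\sigma\ud t.
\end{equation}
\end{theorem}

The definition of $\partial_\nu y$ is recalled in Section \ref{sec-prelim}. The same argument gives the distributed version, \cite[Theorem 1.3]{EIMO}.

\begin{theorem}\label{dist}
Let Assumption \ref{ass} hold, let $\omega$ be an open set containing $\overline{\Gamma_0}$, and let $T$ satisfy \eqref{time}. There is $C>0$ such that every finite energy solution of \eqref{wave} satisfies
\[
E(y)\leq C\int_0^T\!\!\int_{\omega\cap\Omega}|\partial_ty|^2\ud x\ud t.
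\]
\end{theorem}

\subsection{Additional comments}

\paragraph{The hypotheses.}
In \cite{EIMO} it is also assumed that $0\notin\overline{\Omega_0}$ or that $A$ is Lipschitz near $0$. This is not needed here, so interfaces may meet at the origin. The sets $\mathcal V$ and $\omega$ are described in \cite{EIMO} as neighborhoods of $\Gamma_0$. We have written the closure explicitly, because this is the sense in which the hypothesis is used there: the proof of \cite[Corollary 2.3]{EIMO} takes a vector field with compact support in $\mathcal V$ and normal component $1$ on $\Gamma_0$, and that of \cite[Proposition 3.4]{EIMO} takes a similar cut-off in $\omega$. The plate equation, also studied in \cite{EIMO}, is not considered here.

\paragraph{What is simplified.}
The proof in \cite{EIMO} adds three steps to the classical multiplier computation: a mollification at a variable scale which preserves \eqref{mult} (Proposition 3.2 there), the strong convergence of the corresponding waves (Theorem 2.1), and the strong convergence of their normal derivatives (Corollary 2.3). All three are replaced by the stationary inequality of Proposition \ref{key}, which comes from a single test function. Apart from well-posedness and the divergence theorem, we rely on two textbook facts.
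\begin{itemize}
\item[(a)] A function of $H^1(\R^d)$ which vanishes a.e.\ outside $\Omega$ belongs to $H^1_0(\Omega)$ \cite[Proposition 9.18]{Brezis}.
\item[(b)] If $A\in W^{1,\infty}(\mathcal V)$ and $\chi\in\mathscr C^\infty_c(\mathcal V)$, then $\|\chi u\|_{H^2(\Omega)}\leq C\|Lu\|_{L^2(\Omega)}$ for $u\in D(L)$. This is the $H^2$ estimate for Lipschitz coefficients \cite[Theorem 8.12]{GT}, applied to $\chi u$. It is used in \cite{EIMO} too.
\end{itemize}

\paragraph{Origin of the ideas.}
Ros-Oton and Serra \cite{RS} obtain Pohozaev inequalities in star-shaped domains by testing an equation with a dilate of the solution and applying the Cauchy--Schwarz inequality. One-sided variations of a convex energy also underlie Savar\'e's regularity theory \cite{Savare}. Proposition \ref{key} is a localized form of this device. The point of the localization is that $\Omega$ need not be star-shaped, and that the boundary term on $\Gamma_0$ can be recovered. The computation in Section \ref{sec-boundary} is the classical one \cite{Kom}, with the parameters of \cite{EIMO}. For the Helmholtz equation, radially monotone $L^\infty$ coefficients were treated earlier, by approximation, by Graham, Pembery and Spence \cite{GPS}.

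\bigskip
\noindent\textbf{Outline.} Section \ref{sec-dilation} contains the stationary inequality. Theorem \ref{main} is deduced from it in Section \ref{sec-boundary}, and Theorem \ref{dist} in Section \ref{sec-dist}.

\section{The dilation process}\label{sec-dilation}

For $u\in D(L)$ we set $e(u)=A\nabla u\cdot\nabla u$ and
\[
F(u)=2(Lu)(x\cdot\nabla u)+(d-2+\beta)\,e(u),\qquad
P(u)=2(x\cdot\nabla u)A\nabla u-e(u)\,x.
\]
Both are integrable on $\Omega$. For smooth $A$, Rellich's identity and \eqref{mult} give $F(u)\geq-\dv P(u)$. We show that this inequality holds weakly for rough $A$, up to the unobserved part of the boundary.

\begin{proposition}\label{key}
Let Assumption \ref{ass} hold, and let $\eta\in\mathscr C^\infty(\R^d)$ be non-negative and vanish near $\overline{\Gamma_0}$. Then, for all $u\in D(L)$,
\begin{equation}\label{local}
\int_\Omega\eta\,F(u)\ud x\geq\int_\Omega P(u)\cdot\nabla\eta\ud x.
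\end{equation}
\end{proposition}

The next lemma will be applied twice, to the coefficient and to the indicator function of $\Omega$.

\begin{lemma}\label{mono}
Let $U\subset\R^d$ be open, $\gamma\in\R$, and let $b\in L^\infty(U)$ satisfy $x\cdot\nabla b\leq\gamma b$ in $\mathscr D'(U)$. Let $W$ be an open set with $sW\subset U$ for all $s\in[1,s_0]$. Then, for each such $s$, $b(sx)\leq s^\gamma b(x)$ for a.e.\ $x\in W$.
\end{lemma}

\begin{proof}
Let $0\leq\varphi\in\mathscr C_c^\infty(W)$ and $\varphi_s(x)=\varphi(x/s)$. Since $\partial_s\varphi_s=-s^{-1}x\cdot\nabla\varphi_s$, the function
\[
J(s)=s^{-\gamma}\int_Wb(sx)\varphi(x)\ud x=s^{-\gamma-d}\int_Ub\,\varphi_s\ud x
\]
satisfies $J'(s)=-s^{-\gamma-d-1}\int_Ub\,\big(\dv(x\varphi_s)+\gamma\varphi_s\big)\ud x\leq0$. Thus $J(s)\leq J(1)$ for every such $\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
As $\Omega$ is bounded, we may assume that $\eta$ has compact support in $U=\R^d\setminus\overline{\Gamma_0}$. We extend $u$ by zero and set $u_s(x)=u(x/s)$, for $s>1$ close to $1$. Then $u_s\in H^1(\R^d)$ and $s\Omega\subset\Omega_0$.

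\medskip
\emph{The function $\eta(u-u_s)$ belongs to $H^1_0(\Omega)$.}
By the divergence theorem, $x\cdot\nabla\mathbf 1_\Omega$ is the measure $-(x\cdot\nu)\ud\sigma$ on $\partial\Omega$, which is non-negative in $U$. We apply Lemma \ref{mono} with $b=-\mathbf 1_\Omega$, $\gamma=0$ and $\Supp\eta\subset W\Subset U$. It gives $\mathbf 1_\Omega(x/s)\leq\mathbf 1_\Omega(x)$ a.e.\ in $sW$, and this set contains $\Supp\eta$ for $s$ close to $1$. Hence $\eta u_s$ vanishes a.e.\ outside $\Omega$, and (a) applies.

\medskip
\emph{Convexity.}
Lemma \ref{mono} with $b=A\xi\cdot\xi$, $\xi\in\mathbb Q^d$, gives $A(sx)\leq s^\beta A(x)$ a.e.\ in $\Omega$. Since $\nabla u_s=0$ a.e.\ outside $s\Omega$,
\[
\int_\Omega\eta\,A\nabla u_s\cdot\nabla u_s\ud x
\leq s^{d-2}\int_\Omega\eta(sx)\,A(sx)\nabla u(x)\cdot\nabla u(x)\ud x
\leq s^{d-2+\beta}\int_\Omega\eta(sx)\,e(u)\ud x.
\]
We now test $Lu$ against $\eta(u-u_s)$, and use $2Ap\cdot(p-q)\geq Ap\cdot p-Aq\cdot q$ with $p=\nabla u$ and $q=\nabla u_s$:
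\begin{equation}\label{finite}
\begin{split}
2\int_\Omega(\eta\,Lu-A\nabla u\cdot\nabla\eta)(u-u_s)\ud x
&=2\int_\Omega\eta\,A\nabla u\cdot\nabla(u-u_s)\ud x\\
&\geq\int_\Omega\big(\eta(x)-s^{d-2+\beta}\eta(sx)\big)\,e(u)\ud x.
\end{split}
\end{equation}

\emph{The limit $s\to1$.}
Dilations act continuously on $L^2(\R^d)$, so that
\[
\frac{u-u_s}{s-1}=\frac1{s-1}\int_1^s(x\cdot\nabla u)_r\,\frac{\mathrm dr}{r}\longrightarrow x\cdot\nabla u\quad\text{in }L^2(\R^d).
\]
Dividing the two ends of \eqref{finite} by $s-1$, we obtain in the limit
\[
2\int_\Omega(\eta\,Lu-A\nabla u\cdot\nabla\eta)(x\cdot\nabla u)\ud x
\geq-\int_\Omega\big((d-2+\beta)\eta+x\cdot\nabla\eta\big)\,e(u)\ud x,
\]
which is \eqref{local}.
\end{proof}

When $A$ is Lipschitz near $\overline{\Gamma_0}$, the cut-off can be traded for a boundary term.

\begin{corollary}\label{rellich}
If $A$ is as in Theorem \ref{main}, then for all $u\in D(L)$,
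\[
-\int_\Omega F(u)\ud x\leq\alpha\int_{\Gamma_0}|\partial_\nu u|^2\,(x\cdot\nu)\ud\sigma.
\]
\end{corollary}

\begin{proof}
Take $\chi\in\mathscr C^\infty_c(\mathcal V;[0,1])$ equal to $1$ near $\overline{\Gamma_0}$. By (b), $P(u)\in W^{1,1}_{\rm loc}(\Omega\cap\mathcal V)$ and $\chi P(u)\in W^{1,1}(\Omega)$. Inequality \eqref{local} for all non-negative $\eta\in\mathscr C_c^\infty(\Omega\cap\mathcal V)$ shows that $F(u)\geq-\dv P(u)$ a.e.\ in $\Omega\cap\mathcal V$. We multiply this by $\chi$, integrate, and add \eqref{local} with $\eta=1-\chi$:
\[
\int_\Omega F(u)\ud x\geq-\int_\Omega\dv\big(\chi P(u)\big)\ud x=-\int_{\partial\Omega}\chi\,P(u)\cdot\nu\ud\sigma.
\]
On $\partial\Omega\cap\mathcal V$ we have $\nabla u=(\partial_\nu u)\nu$, whence $P(u)\cdot\nu=(A\nu\cdot\nu)|\partial_\nu u|^2(x\cdot\nu)$. This is non-positive outside $\Gamma_0$, and $A\nu\cdot\nu\leq\alpha$.
\end{proof}

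\section{Multiplier methods}

\subsection{Preliminaries: regular solutions and the normal derivative}\label{sec-prelim}

We call a solution \emph{regular} if it lies in $\mathscr C^1(\R;H^1_0(\Omega))\cap\mathscr C^2(\R;L^2(\Omega))$. By the equation, it is then continuous with values in $D(L)$. Given a finite energy solution $y$ and $h>0$, set
\[
Y(t)=\int_0^ty(\tau)\ud\tau,\qquad y^h(t)=\frac{Y(t+h)-Y(t)}h.
\]
The time average $y^h$ is a regular solution, and $(y^h,\partial_ty^h)\to(y,\partial_ty)$ in $H^1_0(\Omega)\times L^2(\Omega)$ as $h\to0$, locally uniformly in time.

Let $A$ be as in Theorem \ref{main}. Since $LY=y_1-\partial_ty$, (b) gives $\partial_\nu Y\in\mathscr C^0(\R;L^2(\Gamma_0))$, and the normal derivative of $y$ on $\Gamma_0$ is the distribution
\[
\partial_\nu y=\partial_t(\partial_\nu Y).
\]
By Green's formula for $Y$, the weak trace of \cite[Definition 2.4]{EIMO} is $(A\nu\cdot\nu)\partial_\nu y$ on $(0,T)\times\Gamma_0$. The factor lies in $[1/\alpha,\alpha]$, so either trace may be used in the observability inequality. We give the integral in \eqref{obs} the value $+\infty$ if $\partial_\nu y$ is not square integrable for the measure $(x\cdot\nu)\ud\sigma\ud t$. The classical hidden regularity property excludes this case, but the proof does not use it.

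\subsection{Boundary observation: proof of Theorem \ref{main}}\label{sec-boundary}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Regular solutions.} Let $y$ be regular, and set
\[
My=2x\cdot\nabla y+(d-\kappa)y,\qquad X(t)=\int_\Omega\partial_ty\,My\ud x.
\]
Every $z\in H^1_0(\Omega)$ satisfies $2\int_\Omega z\,(x\cdot\nabla z)\ud x=-d\int_\Omega z^2\ud x$. With $z=y$, and since $\kappa\leq1\leq d$, this gives
\begin{equation}\label{M}
\|My\|_{L^2}^2=4\|x\cdot\nabla y\|_{L^2}^2-(d^2-\kappa^2)\|y\|_{L^2}^2\leq4\alpha R^2\int_\Omega e(y)\ud x,
\end{equation}
so that $|X(t)|\leq\sqrt\alpha\,R\,E(y)$. With $z=\partial_ty$, and since $\partial_{tt}y=-Ly$ and $d-2+\beta=d-2\kappa$, it gives
\begin{align*}
X'(t)&=-\kappa\int_\Omega|\partial_ty|^2\ud x-2\int_\Omega(Ly)(x\cdot\nabla y)\ud x-(d-\kappa)\int_\Omega e(y)\ud x\\
&=-\kappa E(y)-\int_\Omega F(y)\ud x.
\end{align*}
We apply Corollary \ref{rellich} to $y(t)$ and integrate in time. For every $T>0$ we get
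\begin{equation}\label{obs-reg}
(\kappa T-2\sqrt\alpha\,R)\,E(y)\leq\alpha\int_0^T\!\!\int_{\Gamma_0}|\partial_\nu y|^2\,(x\cdot\nu)\ud\sigma\ud t.
\end{equation}

\emph{Finite energy solutions.} We may assume that the integral in \eqref{obs} is finite. Then $\partial_\nu y^h(t)=h^{-1}\int_t^{t+h}\partial_\nu y(\tau)\ud\tau$ for $0<t<T-h$. Estimate \eqref{obs-reg} for $y^h$ on $(0,T-h)$, followed by Jensen's inequality, yields
\[
\big(\kappa(T-h)-2\sqrt\alpha\,R\big)E(y^h)\leq\alpha\int_0^T\!\!\int_{\Gamma_0}|\partial_\nu y|^2\,(x\cdot\nu)\ud\sigma\ud t.
\]
Letting $h\to0$ proves \eqref{obs}, as \eqref{time} means $\kappa T>2\sqrt\alpha\,R$.
\end{proof}

\subsection{Distributed observation: proof of Theorem \ref{dist}}\label{sec-dist}

The first step below is the usual localization, as in \cite{EIMO}. The time differences of the second step also appear there, inside a compactness-uniqueness argument. We average them instead, in the spirit of Haraux \cite{Haraux}.

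\begin{proof}[Proof of Theorem \ref{dist}]
Fix $\delta>0$ with $\kappa(T-3\delta)>2\sqrt\alpha\,R$. The constants $C$ do not depend on $y$.

\medskip
\emph{An estimate with a lower order term.}
Take $\chi\in\mathscr C_c^\infty(\omega;[0,1])$ equal to $1$ near $\overline{\Gamma_0}$, and set $\eta=1-\chi$ and $K=\Supp\chi$. For a regular solution $y$, let $X_\eta(t)=\int_\Omega\eta\,\partial_ty\,My\ud x$. By \eqref{M}, we still have $|X_\eta|\leq\sqrt\alpha\,R\,E(y)$. Differentiating as before and using \eqref{local},
\begin{align*}
X_\eta'&=-\kappa\int_\Omega\eta\big(|\partial_ty|^2+e(y)\big)\ud x-\int_\Omega\eta F(y)\ud x
-\int_\Omega\big(|\partial_ty|^2x+(d-\kappa)\,y\,A\nabla y\big)\cdot\nabla\eta\ud x\\
&\leq-\kappa E(y)+C\int_{K\cap\Omega}\big(|\partial_ty|^2+e(y)+y^2\big)\ud x.
\end{align*}
Integration over $(\delta,T-2\delta)$ gives
\[
E(y)\leq C\int_\delta^{T-2\delta}\!\!\int_{K\cap\Omega}\big(|\partial_ty|^2+e(y)+y^2\big)\ud x\ud t.
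\]
Let $\zeta\in\mathscr C_c^\infty((0,T-\delta)\times\omega)$ equal $1$ on $[\delta,T-2\delta]\times K$. Testing \eqref{wave} with $\zeta^2y$, we find
\[
\iint_{\R\times\Omega}\zeta^2e(y)\ud x\ud t=\iint_{\R\times\Omega}\Big(\zeta^2|\partial_ty|^2+2\zeta y\,(\partial_t\zeta\,\partial_ty-A\nabla y\cdot\nabla\zeta)\Big)\ud x\ud t.
\]
Since $|2\zeta y\,A\nabla y\cdot\nabla\zeta|\leq\frac12\zeta^2e(y)+2\alpha|\nabla\zeta|^2y^2$, it follows that
\begin{equation}\label{lower}
E(y)\leq C\int_0^{T-\delta}\!\!\int_{\omega\cap\Omega}\big(|\partial_ty|^2+y^2\big)\ud x\ud t.
\end{equation}
Through the averages $y^h$, this extends to all finite energy solutions.

\medskip
\emph{Removing the lower order term.}
For $\tau\in(0,\delta)$, we apply \eqref{lower} to the solution
\[
z_\tau(t)=y(t+\tau)-y(t)=\int_t^{t+\tau}\partial_ty(r)\ud r.
\]
With $C$ independent of $\tau$, this gives
\begin{equation}\label{diff}
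E(z_\tau)\leq C\int_0^T\!\!\int_{\omega\cap\Omega}|\partial_ty|^2\ud x\ud t.
\end{equation}
Let $(\phi_k)_{k\geq1}$ be a real orthonormal basis of $L^2(\Omega)$ with $L\phi_k=\mu_k^2\phi_k$ and $\mu_k\geq\mu_1>0$. Set $c_k(t)=\int_\Omega(\partial_ty+i\mu_ky)\phi_k\ud x$. Then $c_k(t)=\mathrm e^{i\mu_kt}c_k(0)$ and $E(y)=\sum_k|c_k(0)|^2$, so that $E(z_\tau)=\sum_k|\mathrm e^{i\mu_k\tau}-1|^2|c_k(0)|^2$. Therefore
\[
\frac1\delta\int_0^\delta E(z_\tau)\ud\tau
=2\sum_k\Big(1-\frac{\sin(\mu_k\delta)}{\mu_k\delta}\Big)|c_k(0)|^2
\geq2\inf_{r\geq\mu_1\delta}\Big(1-\frac{\sin r}r\Big)\,E(y).
\]
The infimum is positive, and \eqref{diff} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR} C.~Bardos, G.~Lebeau and J.~Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, \emph{SIAM J. Control Optim.} 30 (1992), 1024--1065.

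\bibitem{Brezis} H.~Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.

\bibitem{DE} B.~Dehman and S.~Ervedoza, Observability estimates for the wave equation with rough coefficients, \emph{C. R. Math. Acad. Sci. Paris} 355 (2017), 499--514.

\bibitem{EIMO} S.~Ervedoza, A.~Imba, A.~Mercado and A.~Osses, Observability of wave and plate equations with rough coefficients and interfaces: a multiplier approach, arXiv:2608.00912 (2026).

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GPS} I.~G.~Graham, O.~R.~Pembery and E.~A.~Spence, The Helmholtz equation in heterogeneous media: a priori bounds, well-posedness, and resonances, \emph{J. Differential Equations} 266 (2019), 2869--2923; arXiv:1801.08095.

\bibitem{Haraux} A.~Haraux, S\'eries lacunaires et contr\^ole semi-interne des vibrations d'une plaque rectangulaire, \emph{J. Math. Pures Appl.} 68 (1989), 457--465.

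\bibitem{Ho} L.~F.~Ho, Observabilit\'e fronti\`ere de l'\'equation des ondes, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 302 (1986), 443--446.

\bibitem{Kom} V.~Komornik, Exact controllability in short time for the wave equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 6 (1989), 153--164.

\bibitem{Lions} J.-L.~Lions, \emph{Contr\^olabilit\'e exacte, perturbations et stabilisation de syst\`emes distribu\'es}, Tome 1, Masson, 1988.

\bibitem{RS} X.~Ros-Oton and J.~Serra, Nonexistence results for nonlocal equations with critical and supercritical nonlinearities, \emph{Comm. Partial Differential Equations} 40 (2015), 115--133; arXiv:1309.5407.

\bibitem{Savare} G.~Savar\'e, Regularity results for elliptic equations in Lipschitz domains, \emph{J. Funct. Anal.} 152 (1998), 176--201.

\end{thebibliography}

\end{document}
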